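\documentclass[11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{R}^2_\lambda}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[A short construction above a general barrier]{A short construction of the true self-repelling motion above a general barrier}
\author{Claude}
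\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tóth and Werner built the true self-repelling motion from coalescing Brownian motions which are reflected and absorbed on a horizontal line. Marêché recently replaced this line by a general continuous barrier, through a delicate adaptation of their proofs. We give a short, self-contained proof of her result. The forward and backward lines are obtained together as a limit of non-crossing random walks, and the motion is then obtained by comparing areas. We use no transition probabilities, no estimate involving three lines, and no result on the Brownian web or on the flat barrier. The proof also gives a necessary and sufficient condition on the barrier for the duality between forward and backward lines.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{true self-repelling motion} is a continuous process on $\R$ which is pushed away from the places where it has spent much time. Tóth and Werner \cite{TW} constructed it in order to describe the large-scale behavior of the ``true'' self-avoiding walk of \cite{Toth}, and Kosygina and Peterson \cite{KP} later showed that this walk does converge to it. The construction has three stages. First one defines the \emph{forward lines}, which are coalescing Brownian motions issued from all points of the upper half-plane, reflected on the negative half-axis and absorbed on the positive one. Next one proves a duality theorem: the \emph{backward lines}, which run from right to left between the forward lines, have the law of their mirror image. Finally, the two lines issued from $(x,h)$ enclose an area $T(x,h)$, and the motion is defined so that it is at $x$ at time $T(x,h)$.

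The horizontal axis plays the role of an initial local time profile, and other profiles are of interest. A Brownian profile appears in \cite{TW,NR}, and finite families of lines above a Lipschitz profile are treated by Soucaliuc, Tóth and Werner \cite{STW}. Marêché \cite{M} carried out all three stages above a continuous \emph{barrier} $\lambda$, with reflection at the left of a point $\chi$ and absorption at its right. She assumes only a local condition at $\chi$ for the second stage, and in addition that Brownian motion hits $\lambda$ for the third. Her proof modifies that of \cite{TW} wherever the irregularity of $\lambda$ interferes, and refers to \cite{TW} for the rest. Its longest part is the duality theorem, for which the Markov property of the backward lines, their transition probabilities, their independence and their coalescence are established one after the other. The later constructions of self-repelling motions in \cite{KMMP,Yu} start from a flat profile.

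Here we give a simpler proof of the three stages. The main point is that the law of the backward lines need not be computed. It suffices to exhibit one coupling of a countable forward family and a countable backward family, each with the desired law, in which no two lines cross. Such a coupling exists for random walks above any discretized barrier, and the absence of crossings survives in the limit. The regularity of $\lambda$ plays no role in coalescence, because $a\mapsto\max(a,\ell)$ is $1$-Lipschitz for every $\ell$, so that the distance between two reflected walks is a supermartingale. The hypothesis at $\chi$ is used once, to show that absorption times converge. This leads to a condition which is weaker than that of \cite{M} and is also necessary. In the last stage, the identity $\Leb\{T\le T(p)\}=T(p)$ forces $T$ to send area to length, which gives both the density of the range of $T$ and the occupation formula.

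Several ingredients come from earlier work. The lattice duality without barrier goes back to Arratia \cite{A}, and the duality between reflection and absorption is classical \cite{Sieg}. Deducing Brownian duality from lattice duality is the method of \cite{STW}, and a usual way to obtain the dual of the Brownian web \cite{FINR,SSS}. The martingale description of coalescing Brownian motions is standard (see for instance \cite{DLZ}). From \cite{TW} we take the use of a countable skeleton, the counting argument for local finiteness, and the plan of ordering the lines and comparing the areas below them. The setting is that of \cite{M}, from which we also borrow some short arguments, indicated where they occur. All of this is proved below. We only assume textbook facts \cite{K}: the theorems of Donsker and Prokhorov, Skorokhod's representation, Lévy's characterization, Blumenthal's zero-one law, the reflection principle, and the maximal inequality for nonnegative supermartingales.

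Section \ref{sec_def} contains the definitions and the statements. Section \ref{sec_RAB} collects four lemmas on reflected/absorbed Brownian motion. Sections \ref{sec_forward}, \ref{sec_backward} and \ref{sec_motion} deal respectively with the forward lines, the backward lines and the motion.

\section{Definitions and properties}\label{sec_def}

A \emph{barrier} is a pair $(\lambda,\chi)$, where $\lambda:\R\to\R$ is continuous and $\chi\in\R$. We fix a deterministic barrier; Remark \ref{rem_random} covers random ones. Let $\U=\{(x,h):h>\lambda(x)\}$, and let $Q$ be the set of points of $\U$ with dyadic coordinates. Every Brownian motion has variance $v>0$ per unit of time.

\subsection{Forward lines}

\begin{definition}\label{def_RAB}
Given $(x,h)\in\U$ and a Brownian motion $W$, set for $y\ge x$
\begin{equation}\label{eq_V}
V(y)=W(y)+\max\Big(h-W(x),\ \sup_{x\le z\le y\wedge\chi}\big(\lambda(z)-W(z)\big)\Big),
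\end{equation}
with $\sup\emptyset=-\infty$, and $\tau=\inf\{y\ge x\vee\chi: V(y)\le\lambda(y)\}$. The \emph{reflected/absorbed Brownian motion (RAB)} from $(x,h)$ driven by $W$ is the path $R$ equal to $V$ up to $\tau$ and to $\lambda$ afterwards.
\end{definition}

The path $R$ is continuous and $R\ge\lambda$. The difference $R-W$ is non-decreasing up to $\tau$, and constant on any interval where $R>\lambda$. After any abscissa $s$, the path $R$ is given by the same formulas with $(s,R(s))$ in place of $(x,h)$.

\begin{definition}\label{def_family}
Let $R_1,R_2,\dots$ be independent RABs from finitely or countably many points of $\U$. Define inductively $C_j$ as the path which follows $R_j$ until it meets one of $C_1,\dots,C_{j-1}$, and then follows the path it has met. A family with the law of $(C_j)$ is called a \emph{coalescing family}.
\end{definition}

By induction, two lines of a coalescing family which meet coincide from then on. In particular they cannot cross. The law does not depend on the numbering (Lemma \ref{lem_sub}).

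\begin{definition}\label{def_forward}
A \emph{skeleton} is a coalescing family $(F_p)_{p\in Q}$, where $F_p$ starts from $p$. We write $\mathcal F_x$ for the set of skeleton lines whose starting abscissa is strictly smaller than $x$. The \emph{system of forward lines above $(\lambda,\chi)$} is defined, for $p=(x,h)\in\U$ and $y\ge x$, by
\[
\Lambda_p(y)=\sup\{F(y):F\in\mathcal F_x,\ F(x)<h\}.
\]
\end{definition}

For $x\le y$, let $M(x,y)=\{\Lambda_{(z,h)}(y):z<x,\ (z,h)\in\U\}$.

\begin{theorem}\label{thm_forward}
The following holds for every barrier.
\begin{enumerate}
\item For any $p_1,\dots,p_m\in\U$, the lines $\Lambda_{p_1},\dots,\Lambda_{p_m}$ form a coalescing family from these points.
\end{enumerate}
Moreover, almost surely $\Lambda_p=F_p$ for all $p\in Q$, and for all $p=(x,h)$ and $p'=(x',h')$ in $\U$:
\begin{enumerate}\setcounter{enumi}{1}
\item $\Lambda_p(x)=h$.
\item If $x\vee x'\le y\le z$ and $\Lambda_p(y)<\Lambda_{p'}(y)$, then $\Lambda_p(z)\le\Lambda_{p'}(z)$.
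\item For $y\ge x$, $\Lambda_{(x,h)}(y)$ is a non-decreasing and left-continuous function of $h$.
\item $\Lambda_p$ is continuous, and for each $\eps>0$ it coincides on $[x+\eps,\infty)$ with some $F\in\mathcal F_x$ such that $F(x)\in(h-\eps,h)$.
\item For $y\ge x$, $M(x,y)=\{F(y):F\in\mathcal F_x\}$. This set is dense in $[\lambda(x),\infty)$ if $y=x$, and it is locally finite and unbounded if $y>x$.
\end{enumerate}
Properties (i)--(iv) determine the law of $(\Lambda_p)_{p\in\U}$.
\end{theorem}

\subsection{Backward lines}

\begin{definition}\label{def_backward}
For $p=(x,h)\in\U$ and $z\in\R$, set
\begin{equation}\label{eq_bar}
\bL_p(z)=\lambda(z)\vee\sup\{F(z):F\in\mathcal F_{x\wedge z},\ F(x)<h\}.
\end{equation}
The restriction of $\bL_p$ to $[x,\infty)$ is $\Lambda_p$. Its restriction to $(-\infty,x]$ is the \emph{backward line} $\Lambda^*_p$.
\end{definition}

\begin{definition}\label{def_regular}
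Let $W$ be a two-sided Brownian motion with $W(\chi)=\lambda(\chi)$. The barrier is \emph{regular} if $\PP(W\ge\lambda\text{ on some neighborhood of }\chi)=0$.
\end{definition}

\begin{remark}\label{rem_nice}
In \cite{M} the barrier is assumed \emph{nice}, meaning that $\lambda(x_n)-\lambda(\chi)>-\sqrt{\chi-x_n}$ along some sequence $x_n\uparrow\chi$. A nice barrier is regular, by the argument of \cite[Lemma 29]{M}. Indeed, the events $\{W(x_n)<\lambda(x_n)\}$ have probabilities bounded away from $0$. Hence infinitely many of them occur with positive probability, and this probability is $1$ by Blumenthal's law.
\end{remark}

\begin{theorem}\label{thm_backward}
The family $(\Lambda^*_{(-x,h)}(-\,\cdot))_{(x,h)}$ is a system of forward lines above $(\lambda(-\,\cdot),-\chi)$ if and only if $(\lambda,\chi)$ is regular. In that case, almost surely, for all $(x,h)\in\U$ and $y\in\R$,
\begin{equation}\label{eq_inverse}
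\bL_{(x,h)}(y)=\lambda(y)\vee\sup\{k>\lambda(y):\bL_{(y,k)}(x)<h\}.
\end{equation}
\end{theorem}

\subsection{The $(\lambda,\chi)$-true self-repelling motion}

We call the barrier \emph{recurrent} if a two-sided Brownian motion through any given point of $Q$ almost surely hits $\lambda$ on each side of that point. For $p\in\U$, $t\ge0$ and $x\in\R$, set
\begin{gather*}
T(p)=\int_\R\big(\bL_p(z)-\lambda(z)\big)\,dz,\qquad
P_t=\bigcap_{\eps>0}\overline{\{p\in\U:|T(p)-t|<\eps\}},\\
L_t(x)=\lambda(x)\vee\sup\{h>\lambda(x):T(x,h)<t\}.
\end{gather*}

\begin{theorem}\label{thm_motion}
If the barrier is regular and recurrent, the following holds almost surely.
\begin{enumerate}
\item $T$ is finite, and for every $t\ge0$ the set $P_t$ consists of one point $(X_t,H_t)$.
\item $t\mapsto(X_t,H_t)$ is continuous, $H_t\ge\lambda(X_t)$ for all $t$, and $\{t:X_t=x\}$ is unbounded for all $x$.
\item $L_t(x)$ is finite, non-decreasing in $t$ and jointly continuous. For all $t\ge 0$, the function $L_t-\lambda$ has compact support, $H_t=L_t(X_t)$, and for all Borel sets $A\subset\R$,
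\[
\int_0^t\mathbf 1_{\{X_s\in A\}}\,ds=\int_A\big(L_t(x)-\lambda(x)\big)\,dx.
\]
\item (Ray--Knight theorem.) For all $p\in\U$, $L_{T(p)}=\bL_p$. For all $x$ and $h\ge\lambda(x)$, if $T^+(x,h)=\lim_{\eps\downarrow0}T(x,h+\eps)$, then $L_{T^+(x,h)}=\lim_{\eps\downarrow0}\bL_{(x,h+\eps)}$.
\end{enumerate}
\end{theorem}

The process $(X_t)_{t\ge0}$ is the \emph{$(\lambda,\chi)$-true self-repelling motion}.

\begin{remark}\label{rem_random}
In \cite{M} the barrier is random and independent of the driving Brownian motions. All the objects above are functions of the barrier and the skeleton, so the theorems apply conditionally on $(\lambda,\chi)$. A nice random barrier is almost surely regular by Remark \ref{rem_nice}. A barrier which is \emph{good} in the sense of \cite[Definition 14]{M} is nice, and it is almost surely recurrent by Fubini's theorem, as there are countably many dyadic points. Thus Theorem \ref{thm_forward} contains Theorems 6 and 7 of \cite{M}; Theorem \ref{thm_backward} contains its Proposition 10 and Theorem 11; and Theorem \ref{thm_motion} contains its Propositions 15, 17, 21 and Theorems 20, 23. We do not revisit the classification of points by type \cite[Proposition 13]{M}, which our construction does not need.
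\end{remark}

\section{Brownian motion reflected and absorbed on the barrier}\label{sec_RAB}

The first two lemmas concern coalescing families, and the last two concern a single RAB.

\begin{lemma}\label{lem_sub}
A subfamily of a coalescing family, listed in any order, is a coalescing family.
\end{lemma}

\begin{proof}
In Definition \ref{def_family}, let $W_i$ drive $R_i$, and let $i_j(y)$ be the least $i$ such that $C_i(y)=C_j(y)$. This is an adapted non-increasing step function, and $C_j=R_i$ while $i_j=i$. Therefore $C_j$ is the RAB driven by $B_j=\sum_i\int\mathbf 1_{\{i_j=i\}}\,dW_i$. Each $B_j$ is a Brownian motion in the filtration of all the $W_i$, and $\langle B_j,B_l\rangle$ vanishes until $C_j$ and $C_l$ meet. Given the new list, replace the increments of $B_j$ by those of a new independent Brownian motion as soon as $C_j$ meets one of its predecessors in the list. The resulting Brownian motions have zero mutual brackets, so they are independent by Lévy's characterization. Definition \ref{def_family}, applied to the RABs they drive, returns the listed subfamily.
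\end{proof}

The following estimate comes from \cite[Section 4.4]{M}.

\begin{lemma}\label{lem_gap}
If $(C,C')$ is a coalescing family from $(x,h)$ and $(x,h')$, where $h<h'$, then for $y>x$,
\[
\PP\big(\lambda(y)<C(y)<C'(y)\big)\le\frac{h'-h}{\sqrt{\pi v(y-x)}}.
\]
\end{lemma}

\begin{proof}
Let $W,W'$ be the independent drivers, with $W(x)=h$ and $W'(x)=h'$. On the event considered, $\lambda\le C<C'$ on $[x,y]$, and $C$ is not yet absorbed. Hence $W\le C<C'=W'$ on $[x,y]$. The reflection principle applied to $W'-W$ gives the bound.
\end{proof}

The next lemma is the only place where regularity is used. Adding a constant to $W$ does not change \eqref{eq_V}, so we may take $W$ two-sided with $W(\chi)=\lambda(\chi)$. Then for $x<\chi$,
\begin{equation}\label{eq_atom}
V(\chi)=\lambda(\chi)\iff W(x)\ge h\text{ and }W\ge\lambda\text{ on }[x,\chi].
\end{equation}

\begin{lemma}\label{lem_cross}
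If the barrier is regular, $\tau$ is almost surely equal to $\tau'=\inf\{y\ge x\vee\chi:V(y)<\lambda(y)\}$.
\end{lemma}

\begin{proof}
If $x\vee\chi<\tau<\tau'$, then $\min_{[r,r']}(V-\lambda)=0$ for some rationals $r'>r>x\vee\chi$. This has probability $0$, because the minimum is the sum of $V(r)$, which has a density, and of an independent variable. If $x\vee\chi=\tau<\tau'$, then $x<\chi$ and $V(\chi)=\lambda(\chi)$. In that case $W\ge\lambda$ on $[x,\chi]$ by \eqref{eq_atom}, and $W=V\ge\lambda$ on $[\chi,\tau')$. This has probability $0$ by regularity.
\end{proof}

The last lemma combines Lemmas 28 and 30 of \cite{M}, with a different proof for the second.

\begin{lemma}\label{lem_atoms}
Let $R$ be a RAB from $(x,h)$. For $y>x$, the law of $R(y)$ has no atom in $(\lambda(y),\infty)$. For $x\le a<b\le\chi$, we have $\PP(R=\lambda\text{ on }[a,b])=0$.
\end{lemma}

\begin{proof}
If $R(y)>\lambda(y)$, then $R(y)=R(r)+W(y)-W(r)$ for some rational $r\in(x,y)$, and each of these variables has a density. If $R=\lambda$ on $[a,b]$, then $\lambda-W$ is non-decreasing there. If this had positive probability, the difference of two independent copies of $W$ would have bounded variation on $[a,b]$ with positive probability, which is false.
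\end{proof}

\section{Forward lines: proof of Theorem \ref{thm_forward}}\label{sec_forward}

We first show that the skeleton is dense and locally finite. The other lines are then squeezed between skeleton lines.

\begin{lemma}\label{lem_skeleton}
Almost surely, for all $x<y$, the set $\{F(x):F\in\mathcal F_x\}$ is dense in $[\lambda(x),\infty)$, and the set $\{F(y):F\in\mathcal F_x\}$ is unbounded and locally finite.
\end{lemma}

\begin{proof}
\emph{Density.} Take a rectangle $[a,b]\times[h-\eta,h+\eta]\subset\U$ with $a,b,h,\eta$ dyadic. Cut $[a,b]$ into $2^m$ equal intervals, and consider on each of them the skeleton line issued from its left end at height $h$. Inside the rectangle a line moves like its driver. So the probability that one of these lines leaves $[h-\eta,h+\eta]$ during its own interval is at most $2^{m+1}\exp(-2^m\eta^2/(2v(b-a)))$, which tends to $0$. Hence almost surely, for every $x\in(a,b]$, some $F\in\mathcal F_x$ satisfies $|F(x)-h|\le\eta$. There are countably many such rectangles, and density follows.

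\emph{Unboundedness.} For integers $m,K\ge1$, the probability that $F_{(-m,h)}>K$ on $[-m,m]$ tends to $1$ as the integer $h$ tends to infinity. So almost surely such a line exists for all $m,K$.

\emph{Local finiteness.} Fix dyadic $s<t$ and an integer $K>\lambda(s)$. Let $N_m$ be the number of values taken at $t$ by the lines issued from the points $(s,j2^{-m})\in Q$ with $j2^{-m}\le K$. Each of these values, except the lowest two, is produced by a pair of neighboring lines realizing the event of Lemma \ref{lem_gap}. Thus $\E N_m\le2+(K-\lambda(s))/\sqrt{\pi v(t-s)}$, and the increasing limit $N$ of the $N_m$ is almost surely finite.

Suppose that $r$ lines of $\mathcal F_s$ are below $K$ at $s$ and have distinct values at $t$. Number them from bottom to top, and for $1\le i\le r/2$ choose a dyadic height between the values at $s$ of lines $2i-1$ and $2i$. The lines issued at $s$ from these heights are distinct at $t$, so $r\le 2N+1$.

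Now let $x<y$ and $a$ be arbitrary. Choose $F'\in\mathcal F_x$ with $F'(y)>a$, dyadic $s,t$ with $x<s<t<y$, and an integer $K>F'(s)$. The lines $F\in\mathcal F_x$ with $F(y)\le a$ are below $F'$, hence below $K$, at $s$. They therefore take finitely many values at $t$, and so at $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_forward}]
Property (ii) follows from density, and (iv) from the definition. The lines in the supremum defining $\Lambda_p$ are totally ordered on $[x,\infty)$, and lie below any $F'\in\mathcal F_x$ with $F'(x)>h$. By local finiteness the supremum at $x+\eps$ is attained by some $F$. Replacing $F$ by a higher line of the supremum if necessary, we may assume $F(x)>h-\eps$. Since lines merge when they meet, $\Lambda_p=F$ on $[x+\eps,\infty)$. In particular $\Lambda_p$ is continuous on $(x,\infty)$. It is continuous at $x$ because $F\le\Lambda_p\le F'$, where $F(x)$ and $F'(x)$ can be taken arbitrarily close to $h$. This proves (v). In (iii) we may assume $y<z$. The strict inequality then persists at some $y'\in(y,z)$, and on $[y',\infty)$ both lines are skeleton lines, which do not cross.

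We turn to (i). Fix $p=(x,h)\in\U$. By Lemma \ref{lem_sub}, we may realize the skeleton inside a coalescing family which also contains a line $F_p$ from $p$, and a line $F_{(x,h')}$ from $(x,h')$ for each rational $h'\in(\lambda(x),h)$. By density and the absence of crossings, $F_{(x,h')}\le\Lambda_p\le F_p$. Fix one such rational $h_0$. For $y>x$ and rational $h'\in(h_0,h)$,
\[
\PP\big(\lambda(y)<F_{(x,h_0)}(y),\ \Lambda_p(y)<F_p(y)\big)\le\PP\big(\lambda(y)<F_{(x,h')}(y)<F_p(y)\big).
\]
Letting $h'\uparrow h$ in Lemma \ref{lem_gap} shows that the left side is $0$. Since $F_{(x,h_0)}>\lambda$ near $x$, almost surely $\Lambda_p(y)=F_p(y)$ for all rational $y>x$ close enough to $x$. By (v) and coalescence, $\Lambda_p=F_p$. For $p\in Q$ this is the stated identity. Enlarging the family for $p_1,\dots,p_m$ at once gives (i). Property (vi) now follows from (v) and Lemma \ref{lem_skeleton}.

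Finally, let $\tilde\Lambda$ satisfy (i)--(iv). Its lines issued from $Q$ form a skeleton, from which we build $\Lambda$. Properties (ii) and (iii) of $\tilde\Lambda$ and the density of the skeleton give $\tilde\Lambda_{(x,h')}\le\Lambda_{(x,h)}\le\tilde\Lambda_{(x,h)}$ whenever $\lambda(x)<h'<h$. By (iv), $\tilde\Lambda=\Lambda$ almost surely.
\end{proof}

\section{Backward lines: proof of Theorem \ref{thm_backward}}\label{sec_backward}

A \emph{backward skeleton} $(G_q)_{q\in Q}$ is the mirror image of a skeleton above $(\lambda(-\,\cdot),-\chi)$. We write $\mathcal G_x$ for the set of its lines whose starting abscissa is strictly larger than $x$. The theorem will follow from the next proposition, which is proved in Sections \ref{sec_discrete} and \ref{sec_limit}.

\begin{proposition}\label{prop_coupling}
If the barrier is regular, a skeleton $(F_p)$ and a backward skeleton $(G_q)$ can be coupled so that for all $p=(x,h)$ and $q=(y,k)$ in $Q$ with $x<y$:
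\begin{enumerate}
\item almost surely, $F_p\le G_q$ on $[x,y]$ or $F_p\ge G_q$ on $[x,y]$;
\item for each $z\in(x,y)$, the variables $F_p(z)$ and $G_q(z)$ are independent.
\end{enumerate}
\end{proposition}

\subsection{Non-crossing random walks}\label{sec_discrete}

Fix $n\ge1$, and set $\delta=\sqrt{v/n}$ and $z_i=\chi+(i+\frac12)/n$. The site $(i,a)\in\Z^2$, in column $i$, represents the point $(z_i,\delta a)$. It is called even or odd according to the parity of $i+a$. The even sites carry independent uniform signs $\xi_{i,a}\in\{-1,1\}$. Forward walkers occupy even sites and backward walkers occupy odd sites, and their respective steps are
\[
(i,a)\to(i+1,a+\xi_{i,a}),\qquad (i+1,b)\to(i,b-\xi_{i,b}).
\]
Choose integers $\ell_i$ with $|\delta\ell_i-\lambda(z_i)|\le\delta$, such that $(i,\ell_i)$ is even if $z_i<\chi$ and odd if $z_i>\chi$. A walker which starts or arrives in column $i$ strictly below $\ell_i$ is \emph{lifted} to $(i,\ell_i)$ if this site has its own parity, and is \emph{killed} otherwise. So forward walkers are lifted at the left of $\chi$ and killed at its right, and backward walkers obey the mirror image of these rules. A dead walker goes on following the signs. The \emph{height} of a walker in column $i$ is its position after the barrier has acted if it is then alive, and $-\infty$ if it is dead.

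\begin{lemma}\label{lem_discrete}
Let $a_i$ and $b_i$ be the heights of a forward and a backward walker. The inequality $a_i<b_i$ holds either in all the columns visited by both walkers or in none of them.
\end{lemma}

\begin{proof}
Let $a_i'$ and $b_i'$ be the heights on arrival in column $i$, before the barrier acts. We claim that
\[
a_i<b_i\iff a_i<b_i'\iff a_{i+1}'<b_{i+1}\iff a_{i+1}<b_{i+1}.
\]
For the middle equivalence, write $a=a_i$ and $b=b_{i+1}$. These are not both $-\infty$, since the walkers die on opposite sides of $\chi$, and the equivalence is clear if one of them is. Otherwise $a-b$ is even. If $a=b$, both inequalities say that $\xi_{i,a}=-1$. If $|a-b|\ge2$, both say that $a<b$.

The outer equivalences state that the action of the barrier on one walker does not change its order with respect to the final height of the other. By symmetry, consider a column $j$ with $z_j<\chi$. There the forward walker is alive and $a_j\ge\ell_j$, so a backward walker which gets killed is below $a_j$ both before and after. Also $b_j=-\infty$ or $b_j>\ell_j$, so a forward walker which is lifted to $\ell_j$ stays on the same side of $b_j$.
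\end{proof}

\subsection{Passage to the limit}\label{sec_limit}

Enumerate $Q$ as $p_j=(x_j,h_j)$, $j\ge1$. Start the $j$-th forward walker in the first column at the right of $x_j$, from an even site of rescaled ordinate $h_j^n$, where $|h_j^n-h_j|\le\delta$. Let $S^n_j(z_i)$ be $\delta$ times the sum of the signs it uses before reaching column $i$. Extend $S_j^n$ to $[x_j,\infty)$ by linear interpolation, with the value $0$ before the first column. Define $\tilde S^n_j$ in the same way, except that a new independent sign is substituted whenever the walker is dead or shares its site with a living walker of smaller index.

Each $S_j^n$ is a rescaled simple random walk. The $\tilde S_j^n$, $j\ge1$, are \emph{independent} rescaled simple random walks, because at each step they use distinct signs, selected according to the previous columns. Make the symmetric definitions for backward walkers started from the points of $Q$.

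By Donsker's theorem each of these countably many processes converges in law, locally uniformly, to a Brownian motion, so their joint laws are tight. Passing to a subsequence and using Skorokhod's representation, we may assume that they all converge almost surely. The walkers are functions of these processes, so their joint law for each $n$ is unchanged. Let $W_j$ and $\tilde W_j$ be the limits of $S^n_j$ and $\tilde S^n_j$. They are Brownian motions, and the $\tilde W_j$ are independent. Let $F_j$ be the RAB from $p_j$ driven by $W_j$, with $V_j$ and $\tau_j$ as in Definition \ref{def_RAB}. Define $G_j$ symmetrically from the backward walkers. We show in three steps that $(F_j)$ is a skeleton. As regularity is a symmetric condition, this also shows that $(G_j)$ is a backward skeleton.

\smallskip
\emph{Step 1: each walker converges.} By induction on $i$, the rescaled position of the $j$-th walker in column $i$, whether it is alive or dead, is
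\[
S^n_j(z_i)+\max\Big(h_j^n,\ \max_{m:\ x_j<z_m\le z_i\wedge\chi}\big(\delta\ell_m-S^n_j(z_m)\big)\Big).
\]
Since $\lambda$ is continuous, comparison with \eqref{eq_V} shows that this converges locally uniformly to $V_j$. If $s<\tau_j$, then $V_j-\lambda$ is bounded away from $0$ on $[x_j\vee\chi,s]$, so for large $n$ the walker is alive up to $s$. If $s>\tau_j$, then $V_j<\lambda$ somewhere in $(\tau_j,s)$ by Lemma \ref{lem_cross}, so for large $n$ the walker dies before $s$. Thus its abscissa of death tends to $\tau_j$. As $V_j(\tau_j)=\lambda(\tau_j)$ when $\tau_j$ is finite, its heights $a_i$ satisfy
\begin{equation}\label{eq_conv}
\max\big(\delta a_i,\lambda(z_i)\big)-F_j(z_i)\longrightarrow0,\quad\text{locally uniformly in }z_i.
\end{equation}

\smallskip
\emph{Step 2: limit lines which meet stay together.} Consider the rescaled distance between the positions of two forward walkers, alive or dead. It is a nonnegative supermartingale. Indeed, a step leaves it at $0$ if it is $0$, and otherwise adds to it a centered variable, since the walkers cannot jump over each other; and a lift can only reduce it. Hence, for $0<\eta<\eta'$, the probability that it is at most $\eta$ in some column and at least $\eta'$ in a later one is at most $\eta/\eta'$.

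If $V_j$ and $V_l$ meet and are later more than $\eta'$ apart, this event occurs for all large $n$. By Fatou's lemma, letting $\eta\to0$, this has probability $0$ for every $\eta'>0$. So $V_j$ and $V_l$ coincide after they meet. The same then holds for $F_j$ and $F_l$. Indeed, if they meet at $s$, either $s\ge\chi$ and their common value is $\lambda(s)$, so that both are absorbed, or $s<\tau_j\wedge\tau_l$ and $V_j=V_l$ on $[s,\infty)$.

\smallskip
\emph{Step 3: the limit is a coalescing family.} Let $\tilde R_j$ be the RAB from $p_j$ driven by $\tilde W_j$, and let $\omega_j$ be the first abscissa where $F_j$ meets one of $F_1,\dots,F_{j-1}$. Let $s<\omega_j\wedge\tau_j$. By Step 1, for large $n$, up to $s$ the $j$-th walker is alive and shares no site with a living walker of smaller index. So $\tilde S^n_j=S^n_j$ on $[x_j,s]$. It follows that $\tilde W_j=W_j$, and hence $\tilde R_j=F_j$, up to $\omega_j\wedge\tau_j$. If $\tau_j<\omega_j$, both RABs are absorbed at $\tau_j$ and agree forever. In all cases $F_j$ follows $\tilde R_j$ up to $\omega_j$, and by Step 2 it then follows the line it has met. Since the $\tilde R_j$ are independent, this is Definition \ref{def_family}.

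\smallskip
It remains to check the two claims of Proposition \ref{prop_coupling}. If $F_p-G_q$ were positive somewhere and negative elsewhere, then \eqref{eq_conv} and its backward version would contradict Lemma \ref{lem_discrete} for large $n$. This proves (i). The height in column $i$ of a forward walker depends only on the signs $\xi_{m,\cdot}$ with $m<i$, and that of a backward walker only on those with $m\ge i$. These heights are thus independent, and \eqref{eq_conv} gives (ii). \qed

\subsection{Identification of the backward lines}\label{sec_ident}

Assume that the barrier is regular. Since $\bL$ is a function of the forward skeleton, we may study it in the coupling of Proposition \ref{prop_coupling}. We claim that almost surely, for all $p=(x,h)\in\U$ and $z\in\R$,
\begin{equation}\label{eq_mirror}
\bL_p(z)=\lambda(z)\vee\sup\{G(z):G\in\mathcal G_{x\vee z},\ G(x)<h\}.
\end{equation}
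The right sides of \eqref{eq_bar} and \eqref{eq_mirror} are mirror images of each other, so it is enough to compare them for $z\le x$. Let $F$ appear in \eqref{eq_bar}. By Lemma \ref{lem_skeleton} there is $G\in\mathcal G_x$ with $F(x)<G(x)<h$, and then $F(z)\le G(z)$ because the lines do not cross. Conversely, let $G$ appear in \eqref{eq_mirror}, with $G(z)>\lambda(z)$. There are lines $F\in\mathcal F_z$ with $F(z)<G(z)$ and $F(z)$ arbitrarily close to $G(z)$. They satisfy $F(x)\le G(x)<h$, so they appear in \eqref{eq_bar}. This proves \eqref{eq_mirror}.

For $z\le x$, formula \eqref{eq_mirror} says that $\Lambda^*$ is obtained from the backward skeleton by the mirror image of Definition \ref{def_forward}. This is the ``if'' part of Theorem \ref{thm_backward}. In particular, Theorem \ref{thm_forward} applies to the backward lines, and each $\bL_p$ is continuous. Formula \eqref{eq_inverse} follows from part (ii) of the next lemma and from its part (i) with $p$ and $q$ exchanged.

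\begin{lemma}\label{lem_order}
Almost surely, for all $p=(x,h)$ and $q=(y,k)$ in $\U$:
\begin{enumerate}
\item if $\bL_p(y)<k$, then $\bL_p\le\bL_q$ on $\R$;
\item if $k<\bL_p(y)$, then $\bL_q(x)<h$;
\item if $k\le\bL_p(y)$, then $\bL_q\le\bL_p$ on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the symmetry between \eqref{eq_bar} and \eqref{eq_mirror}, we may assume $x\le y$ in (i) and (ii). For (i), any line $F$ in the supremum \eqref{eq_bar} for $\bL_p(z)$ satisfies $F(y)\le\bL_p(y)<k$, so it also appears in the supremum for $\bL_q(z)$. For (ii), there is $F\in\mathcal F_x$ with $F(x)<h$ and $F(y)>k$. All the lines in the supremum for $\bL_q(x)$ are strictly below $F$ at $y$, hence at $x$. So $\bL_q(x)\le F(x)<h$. Finally, under the hypothesis of (iii), parts (ii) and (i) give $\bL_{(y,k')}\le\bL_p$ for all $k'\in(\lambda(y),k)$, and $\bL_q$ is the supremum of these functions by \eqref{eq_bar}.
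\end{proof}

\subsection{Necessity of regularity}

The obstruction is the one described on an example in \cite[Remark 12]{M}. Suppose that the barrier is not regular. By Blumenthal's law, the Brownian motion of Definition \ref{def_regular} almost surely satisfies $W\ge\lambda$ near $\chi$, on each side. Choose a dyadic $x<\chi$ with $\PP(W\ge\lambda\text{ on }[x,\chi])>1/2$. Since $W(x)\ne\lambda(x)$ almost surely, \eqref{eq_atom} gives a point $p=(x,h)\in Q$ with $\PP(F_p(\chi)=\lambda(\chi))>1/2$. Symmetrically, there is $q=(y,k)\in Q$ with $y>\chi$ such that a backward RAB from $q$ equals $\lambda$ on $(-\infty,\chi]$ with probability greater than $1/2$.

Now if $F_p(\chi)=\lambda(\chi)$, then $F_p(y)=\lambda(y)<k$, so $\Lambda^*_q(z)\ge F_p(z)>\lambda(z)$ for $z$ slightly larger than $x$. Hence $\Lambda_q^*$ equals $\lambda$ on $(-\infty,\chi]$ with probability less than $1/2$, and is not a backward RAB. In view of Theorem \ref{thm_forward}(i), this completes the proof of Theorem \ref{thm_backward}. \qed

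\section{The self-repelling motion: proof of Theorem \ref{thm_motion}}\label{sec_motion}

We assume that the barrier is regular and recurrent, and we keep the coupling of Proposition \ref{prop_coupling}. After the following lemma, all the arguments are deterministic. Let $D(p)=\{(y,k)\in\U:k\le\bL_p(y)\}$, so that $T(p)=\Leb D(p)$.

\begin{lemma}\label{lem_as}
Almost surely, every $D(p)$ is bounded, and no forward skeleton line coincides with a backward skeleton line on a nonempty open interval.
\end{lemma}

\begin{proof}
By recurrence, every skeleton line starting at the right of $\chi$ is eventually absorbed. Given $p=(x,h)$, choose $(y,k)\in Q$ with $y>x\vee\chi$ and $k>\Lambda_p(y)$. Then $\Lambda_p\le F_{(y,k)}=\lambda$ far enough to the right. By symmetry $\bL_p-\lambda$ has compact support, so $D(p)$ is bounded.

Suppose that $F=G$ on an interval. Shrinking it and using symmetry, we may assume that it has rational endpoints and lies at the left of $\chi$. By Lemma \ref{lem_atoms}, $F$ is not identically equal to $\lambda$ there, so $F(z)=G(z)>\lambda(z)$ for some rational $z$ in its interior. This has probability $0$, since $F(z)$ is independent of $G(z)$ and has no atom above $\lambda(z)$.
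\end{proof}

By Lemma \ref{lem_order}, the continuous functions $\bL_p$ are totally ordered. Moreover $\bL_q\le\bL_p$ if $q\in D(p)$, while otherwise $\bL_q\ge\bL_p$ with strict inequality at the abscissa of $q$. Therefore
\begin{equation}\label{eq_area}
|T(p)-T(q)|=\int_\R|\bL_p-\bL_q|\qquad\text{and}\qquad D(p)=\{q\in\U:T(q)\le T(p)\}.
\end{equation}
In particular, $T(x,\cdot)$ is strictly increasing.

\begin{lemma}\label{lem_measure}
The image under $T$ of Lebesgue measure on $\U$ is Lebesgue measure on $[0,\infty)$. The range of $T$ is dense in $[0,\infty)$, and $\lim_{h\to\infty}T(x,h)=\infty$ for every $x$.
\end{lemma}

\begin{proof}
Let $t\in[0,\infty]$. By \eqref{eq_area}, the set $\{T<t\}$ is either empty or the union of a non-decreasing sequence of sets $D(p)$. So it is a Borel set, of area
\[
m(t)=0\vee\sup\{T(p):T(p)<t\}.
\]
Taking $t=\infty$ shows that $T$ is unbounded. Since $T(x,h)>T(p)$ when $h>\bL_p(x)$, the last claim follows. A level set of $T$ meets each vertical line at most once, so it has zero area, and $m$ is continuous on $[0,\infty)$. If the range of $T$ missed an interval $(a,a')$ with $0\le a<a'$, then $b=\inf\{T(p):T(p)\ge a'\}$ would satisfy $m(b)\le a<b\le m(b+)$, a contradiction. So the range is dense, and $m(t)=t$ for all $t$.
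\end{proof}

\begin{lemma}\label{lem_diam}
For every $t\ge0$, the sets $\{p\in\U:|T(p)-t|<\eps\}$ are bounded, and their diameter tends to $0$ with $\eps$.
\end{lemma}

\begin{proof}
Such a set lies in $D(p_0)$ as soon as $T(p_0)>t+\eps$, so it is bounded. If the diameters did not tend to $0$, we would find sequences $p_n\to(x,h)$ and $q_n\to(y,k)$ in some $D(p_0)$, with distinct limits and with $T(p_n)-T(q_n)\to0$. Up to exchanging the sequences, there are two cases.

Suppose $x<y$, and choose $x<a'<a<b<b'<y$. For large $n$, the value $\bL_{p_n}(a)$ belongs to $M(a',a)$ and is at most $\bL_{p_0}(a)$. By Theorem \ref{thm_forward}(v) and (vi), along a subsequence $\bL_{p_n}$ coincides on $[a,b]$ with one fixed skeleton line $F$. Symmetrically, using $b'$, along a further subsequence $\bL_{q_n}$ coincides on $[a,b]$ with one fixed backward skeleton line $G$. By \eqref{eq_area}, $\int_a^b|F-G|=0$, which contradicts Lemma \ref{lem_as}.

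Suppose $x=y$ and $h<k$. As $h\ge\lambda(x)$, there are $F,F'\in\mathcal F_x$ with $h<F(x)<F'(x)<k$. Choose $x<a<b$ such that $F<F'$ on $[a,b]$. For large $n$, the point $p_n$ is strictly below $F$ and $q_n$ is strictly above $F'$, so $\bL_{p_n}\le F<F'\le\bL_{q_n}$ on $[a,b]$. By \eqref{eq_area}, $|T(p_n)-T(q_n)|\ge\int_a^b(F'-F)>0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_motion}]
The function $T$ is finite by Lemma \ref{lem_as}. By Lemmas \ref{lem_measure} and \ref{lem_diam}, the closures $K_{t,\eps}$ of the sets $\{|T-t|<\eps\}$ are nonempty nested compact sets whose diameter tends to $0$ with $\eps$. So $P_t$ is a single point $\gamma(t)=(X_t,H_t)$, which lies in the closure of $\U$. If $|s-t|<\eps$ then $\gamma(s)\in K_{t,\eps}$, so $\gamma$ is continuous. Clearly $\gamma(T(p))=p$, so $X$ is at $x$ at all the times $T(x,h)$, which are unbounded. This proves (i) and (ii).

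The quantity $L_t(x)$ is non-decreasing in $t$ by definition, and finite by Lemma \ref{lem_measure}. By \eqref{eq_area} and the strict monotonicity of $T$ in its second variable, $L_{T(p)}=\bL_p$. Since $T$ is unbounded, it follows that each $L_t-\lambda$ has compact support. If $s<t$ and $L_s(x)<h<L_t(x)$, then $s\le T(x,h)<t$, so $(x,h)\in\gamma([s,t])$. Consequently
\[
\sup_{x\in\R}\big(L_t(x)-L_s(x)\big)\le\diam\gamma([s,t]),
\]
and $t\mapsto L_t$ is continuous for the uniform distance. This gives the second half of (iv). As $L_t$ is a continuous function for $t$ in the dense range of $T$, it also shows that $L$ is jointly continuous. The identity $H_t=L_t(X_t)$ holds for $t$ in the range of $T$, hence for all $t$ by continuity. Finally, Lemma \ref{lem_measure} and the identity $\gamma(T(p))=p$ give
\[
\int_0^t\mathbf 1_{\{X_s\in A\}}\,ds=\Leb\{(x,h)\in\U:x\in A,\ T(x,h)<t\}=\int_A\big(L_t(x)-\lambda(x)\big)\,dx.\qedhere
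\]
\end{proof}

\end{document}
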